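\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Heff}{H_{\rm eff}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\NN}{{\cal N}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}
\begin{document}

\title{Colloidal particles with a fluctuating internal state\\
can have any many-body interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integrating out the internal states of colloidal particles turns pairwise
couplings into a many-body potential. Sear showed that one Gaussian
variable per particle gives a pair potential and a triplet attraction. We
determine what a general scalar variable can give. There is a single
spherically symmetric pair coupling which, by choice of the one-particle
free energy alone, gives hard spheres any continuous, summable many-body
potential, exactly and for all numbers of particles. For a potential of
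finite range, any accuracy can be reached with finitely many states and a
coupling of finite range. Such a coupling cannot in general be exact: it
gives either a pairwise additive potential or a non-additive attraction in
some square of four particles. We also show that the interactions in small
clusters do not restrict the bulk free energy. In particular, pair repulsion
with triplet attraction need not narrow the liquid range.
\end{abstract}

\section{Introduction}

The simplest description of a suspension gives each particle a position and
nothing else, and sums an energy over pairs. A real colloid also has a cloud
of counterions, a polymer brush or a degree of swelling, which fluctuates
and responds to its neighbours. Sear \cite{sear} modelled this by giving
each hard sphere one scalar variable $s$, with the Hamiltonian
\begin{equation}
H=\sum_i f^{(1)}(s_i)+\sum_{i<j}f^{(2)}(s_i,s_j,r_{ij}).
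\label{ham}
\end{equation}
For a quadratic $f^{(1)}$ and a linear $f^{(2)}$ he integrated out the $s_i$
and obtained a pair potential plus a triplet attraction. Three particles can
then attract although two repel, and in that case his mean-field theory
leaves little or no room for a liquid; see also Ref.~\cite{sear2}. He argued
that the extra attraction is general for a weakly fluctuating scalar, and
expected vector variables to behave very differently. General $f^{(1)}$ and
$f^{(2)}$ were left to approximate or numerical methods.

Equation (\ref{ham}) has since been used for responsive colloids
\cite{lin,baul}. Internal states are also used in coarse-grained simulation
\cite{dama}, where plain pair potentials are known to be unable to represent
all the properties of a many-body system \cite{louis,johnson}. Particular
many-body forces generated by Eq.~(\ref{ham}) are well understood, for
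instance in continuum Potts models \cite{georgii}. As far as we know, the
set of all such forces has not been determined.

The closest results concern spins. On a fixed graph, auxiliary variables
make any interaction pairwise \cite{wainwright}. De las Cuevas and Cubitt
\cite{cuevas} found two-body spin models that simulate all other spin
models, and Kohler and Cubitt \cite{kohler} did so with translation
invariance. These constructions add spins, rely on each spin having fixed
neighbours, and treat continuous degrees of freedom only approximately. In
Eq.~(\ref{ham}) no particle can be added, all particles are identical, and
the coupling sees only a continuously varying distance.

We show that Eq.~(\ref{ham}) nevertheless generates {\it every} continuous,
summable many-body potential exactly, and that one fixed $f^{(2)}$ serves
for all of them. Each state in our construction has a finite range, but
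there is no common bound on these ranges. We prove that this cannot be
avoided.

Section 2 defines the model and the class of potentials. Section 3 derives
the exact representation. Section 4 treats couplings of finite range, and
section 5 gives the consequences for phase behaviour. We conclude in
section 6.

\section{Model}

We consider hard spheres of unit diameter in $d\ge2$ dimensions, and write
$\beta=1/kT$. A configuration $X$ is a set of $N$ centres with all
separations at least $1$. At most $\NN(R)=(2R+1)^d$ centres lie within a
distance $R$ of any point. The potential of mean force $\Heff$ is defined by
\begin{equation}
W(X)=\e^{-\beta\Heff(X)}=\int\dd s^N\,\e^{-\beta H(X,s^N)}.
\label{W}
\end{equation}
The coupling $f^{(2)}$ is symmetric in the two states. Both $f^{(1)}$ and
$f^{(2)}$ may take the value $+\infty$. As in Ref.~\cite{sear}, $f^{(1)}$ is
a free energy and so may depend on $T$. A countable set of states is a
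special case of a scalar variable: we number the states and assign the $j$th
to the interval $j\le s<j+1$.

The potentials that we wish to obtain have the form
\begin{equation}
V(X)=\sum_{x\in X}u(X,x),
\label{V}
\end{equation}
where $u(X,x)$ depends on the surroundings of particle $x$. To say precisely
how, fix positive integers $R$ and $q$, and divide distances into bins
$(j2^{-q},(j+1)2^{-q}]$. List the particles at distance at most $R$ from $x$
as $x_1=x,x_2,\ldots,x_m$. The {\it pattern} $P$ of this list consists of
$R$, $q$, $m$ and, for each $a\ne b$, the bin $I_{ab}$ that contains
$|x_a-x_b|$. For given $R$ and $q$ there are finitely many patterns, and
\begin{equation}
I_{1b}\subset(0,R],\qquad I_{ab}\subset(0,2R].
\label{bins}
\end{equation}

We call $h(X,x)$ a {\it step function of range $R$} if, for some $q$, it
takes equal values on any two surroundings that can be listed with the same
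pattern. It remains a step function if $R$ or $q$ is increased, so sums and
products of step functions are step functions. We write $\|h\|=\sup|h|$. The
potential $V$ is {\it admissible} if $u$ is a uniform limit of step
functions. It has {\it range} $R_0$ if these can all be taken of range
$R_0$.

This class contains the usual many-body potentials. Suppose that
$V=\sum_{Y\subset X}w(Y)$, where for each $|Y|$ the term $w(Y)$ is a
continuous function of the separations within $Y$. Suppose also that it is
summable, in the sense that
\begin{equation}
\sup_{X,x}\ \sum_{Y\ni x,\ {\rm diam}\,Y>R}|w(Y)|\to0
\qquad\mbox{as } R\to\infty .
\label{summable}
\end{equation}
Put $u=\sum_{Y\ni x}w(Y)/|Y|$. By Eq.~(\ref{summable}), restricting $Y$ to
lie within $R$ of $x$ causes a uniformly small error. For each
$m\le\NN(R)$ the restricted sum is continuous on a compact set of
separations, so step functions approximate it uniformly. Hence $V$ is
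admissible. There is no restriction on the signs or the orders of the terms.

\section{Exact theory}

Suppose that the state of a particle has several components, and that
$f^{(1)}$ and $f^{(2)}$ are sums over these components. Then $W$ is the
product of the factors $W_c$ of the separate components $c$. We first design
a component that detects one pattern. Its role is like that of a flag spin
in Ref.~\cite{cuevas}. We then combine components to approximate a step
function, and finally cancel all the errors.

\subsection{One component}

Fix a pattern $P$ and a well depth $\Lambda>0$. The component has a ground
state $0$, of one-particle Boltzmann weight $1$, and excited states
$1,\ldots,m$, each of weight $p$. The pair energy of states $a$ and $b$ at
separation $r$ is
\begin{equation}
f_c(a,b,r)=\begin{cases}
-\Lambda & a,b\ge1,\ a\ne b,\ r\in I_{ab},\\
+\infty & a,b\ge1,\ r\le4R,\ \mbox{unless the first line applies},\\
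+\infty & \{a,b\}=\{0,1\},\ r\le R,\\
0 & \mbox{otherwise}.
\end{cases}
\label{fc}
\end{equation}

Take an assignment of states with finite energy, and call two excited
particles bonded if they are within $4R$. By Eqs.~(\ref{bins}) and
(\ref{fc}), bonded particles are in fact within $2R$. Two particles bonded
to a third are therefore within $4R$, and are bonded to each other. So the
excited particles fall into groups, every pair within a group is bonded, and
different groups are more than $4R$ apart. A particle within $R$ of one in
state $1$ must be excited, and so belongs to the same group.

Accordingly, we define a {\it complex} $\gamma$ to be a nonempty set of
particles with distinct labels from $1,\ldots,m$, such that
\begin{enumerate}
\item the separation of the particles labelled $a$ and $b$ lies in $I_{ab}$;
\item if label $1$ occurs, the complex contains every particle within $R$ of
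the particle with that label.
\end{enumerate}
Two complexes {\it clash} if a particle of one is within $4R$ of a particle
of the other. In particular, every complex clashes with itself. Assignments
of finite energy correspond one to one with sets of complexes in which no
two clash. Thus
\begin{equation}
W_c(X)=\sum_{\mbox{\scriptsize such sets}}\ \prod_\gamma z_\gamma,
\qquad z_\gamma=p^{\,j}\e^{\beta\Lambda j(j-1)/2},
\label{gas}
\end{equation}
where $j$ is the number of particles in $\gamma$. The empty set contributes
$1$, so $W_c\ge1$.

Given $0<z\le1$, we choose $\Lambda$ and $p$ with
\begin{equation}
\e^{\beta\Lambda}\ge z^{-4},\qquad p=z^{1/m}\e^{-\beta\Lambda(m-1)/2}.
\label{p}
\end{equation}
Then $z_\gamma=z^{j/m}\e^{-\beta\Lambda j(m-j)/2}$. A {\it complete}
complex, with $j=m$, has weight $z$, and every other complex has weight at
most $z^2$. A complete complex is just a listing of the surroundings of some
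particle that has the pattern $P$. We denote the number of complete
complexes by $C_P(X)$.

\subsection{Many components}

Now take $M$ copies of this component, with $z=t/M$ for a fixed $t>0$. The
Mayer expansion of Eq.~(\ref{gas}) is
\begin{equation}
\ln W_c=\sum_{n\ge1}\frac1{n!}\sum_{\gamma_1,\ldots,\gamma_n}
\varphi(\gamma_1,\ldots,\gamma_n)\,z_{\gamma_1}\cdots z_{\gamma_n}.
\label{mayer}
\end{equation}
To define $\varphi$, form the graph on $1,\ldots,n$ that joins $i$ to $j$
when $\gamma_i$ and $\gamma_j$ clash, and sum $(-1)^{\rm edges}$ over its
connected spanning subgraphs. Equation (\ref{mayer}) is an identity of formal
power series, and so holds wherever it converges absolutely. Penrose's
inequality states that $|\varphi|$ is at most the number of spanning trees of
the graph \cite{penrose,fernandez}.

A complex has diameter at most $2R$. Hence each particle belongs to at most
$Q=[\NN(2R)+1]^m$ complexes, and each complex clashes with at most
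$\nu=\NN(6R)Q$ complexes. There are $n^{n-2}$ trees on $n$ vertices, and
$n^{n-2}/n!\le\e^{n-1}$. The terms of order $n$ with a given $\gamma_1$
therefore have total magnitude at most $z(\e\nu z)^{n-1}$. The series
converges absolutely when $M>\e\nu t$.

Multiply Eq.~(\ref{mayer}) by $M$. The complete complexes at order $n=1$ give
$tC_P$. We assign every other term to the particle with the lowest label in
$\gamma_1$, and call the sum of the order-$n$ terms assigned to $x$ by the
name $g_n(X,x)$. Then
\begin{equation}
M\ln W_c(X)=tC_P(X)+\sum_{x\in X}\sum_{n\ge1}g_n(X,x),
\label{copies}
\end{equation}
with
\begin{equation}
\|g_1\|\le\frac{Qt^2}{M},\qquad
\|g_n\|\le Qt\left(\frac{\e\nu t}{M}\right)^{n-1}\quad(n\ge2).
\label{gn}
\end{equation}
The complexes that contribute to $g_n(X,x)$ lie within $2R+6R(n-1)$ of $x$,
and checking condition 2 requires us to look a further distance $R$. All the
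conditions involved depend only on the bins of the separations. Thus $g_n$
is a step function of range $6nR$. The errors are functions of the same kind
as those we are trying to produce, and this is what will let us cancel them.

Fix $\lambda\ge0$. For a countable family ${\bf h}=(h_\alpha)$ of step
functions with ranges $R_\alpha$, define
\begin{equation}
|{\bf h}|=\sum_\alpha\e^{\lambda R_\alpha}\|h_\alpha\|,\qquad
S_{\bf h}(X)=\sum_\alpha\sum_{x\in X}h_\alpha(X,x).
\end{equation}
By Eq.~(\ref{gn}), the family $(g_n)$ has $|{\bf g}|\to0$ as $M\to\infty$.

Let $h\ge0$ be a step function of range $R$, with the value $h_P$ on pattern
$P$. Surroundings that contain $m$ particles have $(m-1)!$ listings, so
\begin{equation}
\sum_{x\in X}h(X,x)=\sum_Pt_PC_P(X),\qquad t_P=\frac{h_P}{(m-1)!}.
\end{equation}
We use Eq.~(\ref{copies}) for each of the finitely many $P$ with $t_P>0$.
For any $\delta>0$, a large enough $M$ then gives a finite set of components
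with
\begin{equation}
\sum_c\ln W_c(X)=\sum_{x\in X}h(X,x)+S_{\bf g}(X),\qquad|{\bf g}|\le\delta .
\label{approx}
\end{equation}

We will also need to know how often these components are excited. By
Eq.~(\ref{gas}), the probability that $\gamma$ is present is at most
$z_\gamma$. A complete complex that contains $x$ has label $1$ on a particle
$y$ within $R$ of $x$. Summed over patterns and copies, the complete
complexes with label $1$ on $y$ have total weight $h(X,y)$. The incomplete
complexes that contain $x$ have total weight $O(1/M)$, uniformly in $X$. So,
for large $M$,
\begin{equation}
{\rm Prob}(x\mbox{ is excited in one of these components}\mid X)
\le\NN(R)\|h\|+\delta .
\label{prob}
\end{equation}

\subsection{Cancelling the errors}

We use successive correction, as in the usual proof of the open mapping
theorem. Let $V$ be admissible. By taking differences of rapidly converging
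approximations we can write $-\beta u$ as a sum of step functions whose
norms are summable. Call this family ${\bf h}^{(0)}$. In general we take
$\lambda=0$. If $V$ has range $R_0$, we take all its members to have range
$R_0$, and any $\lambda$ will do. In both cases $|{\bf h}^{(0)}|<\infty$.

Fix $\eta>0$. In round $i=0,1,2,\ldots$ we are given a family
${\bf h}^{(i)}$. For each nonzero member $h_\alpha$ we apply
Eqs.~(\ref{approx}) and (\ref{prob}) to the non-negative function
$h_\alpha+\|h_\alpha\|$, using new components. We choose the tolerances so
that
\begin{equation}
\delta_\alpha\le\|h_\alpha\|,\qquad\sum_\alpha\delta_\alpha\le\eta\,2^{-i-1}.
\end{equation}
Let ${\bf h}^{(i+1)}$ consist of all the resulting error functions, with
their signs reversed. Then $|{\bf h}^{(i+1)}|\le\eta2^{-i-1}$, and
\begin{equation}
\sum_{c\ {\rm in\ round}\ i}\ln W_c
=S_{{\bf h}^{(i)}}-S_{{\bf h}^{(i+1)}}+\mu_iN,
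\qquad\mu_i=\sum_\alpha\|h_\alpha\|\le|{\bf h}^{(i)}| .
\end{equation}
The sum over rounds telescopes, and
$|S_{{\bf h}^{(i)}}|\le N|{\bf h}^{(i)}|\to0$. Therefore
\begin{equation}
\sum_c\ln W_c(X)=-\beta V(X)+\mu_*N,\qquad\mu_*=\sum_i\mu_i<\infty .
\label{exact}
\end{equation}

It remains to assemble the components into one scalar variable. Fix an
energy unit $\epsilon_0$. Make a catalogue that holds countably many copies
of the coupling (\ref{fc}) for every pattern and for every depth
$\Lambda=\epsilon_0,2\epsilon_0,\ldots$. Since Eq.~(\ref{p}) requires only
that $\Lambda$ be large enough, all our components can be drawn from this
catalogue. Those that are not used are given $p=0$.

A state $s$ is now a list $(s_c)$ with only finitely many nonzero entries.
There are countably many such states. We put
\begin{equation}
f^{(2)}(s,s',r)=\sum_cf_c(s_c,s'_c,r),\qquad
f^{(1)}(s)=kT\mu_*-kT\sum_{c:\,s_c\ne0}\ln p_c .
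\label{universal}
\end{equation}
Both sums are finite sums, because $f_c(0,0,r)=0$. Restricting Eq.~(\ref{W})
to states excited only in a given finite set of components yields
$\e^{-\mu_*N}\prod W_c$, with the product taken over that set. As the set
grows, monotone convergence and Eq.~(\ref{exact}) give $W=\e^{-\beta V}$.
The total energy (\ref{ham}) is never negative, because $\mu_*\ge0$ and
every $z_\gamma\le1$. So the deep wells cause no instability.

Finally we consider the range. Let $\xi(s)$ be the largest value of $4R$
among the components in which $s$ is excited, or zero if there are none.
Then $f^{(2)}(s,s',r)=0$ for $r>\max[\xi(s),\xi(s')]$. Suppose that $V$ has
range $R_0$. Given $\kappa>0$, take $\lambda=4\kappa+2d$.

If $\xi(s_x)>r\ge4R_0$, then $x$ is excited in a component that was made in
a round $i\ge1$, for a function $h_\alpha$ with $R_\alpha>r/4$. For fixed $X$
the components are independent, so Eq.~(\ref{prob}) still applies. Since
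$\NN(R)\le\e^{2dR}$, the probability for one such $h_\alpha$ is at most
\[
3\NN(R_\alpha)\|h_\alpha\|\le3\e^{-\kappa r}\e^{\lambda R_\alpha}\|h_\alpha\| .
\]
Summing over $\alpha$ and over $i\ge1$ gives $3\eta\e^{-\kappa r}$. Renaming
$\eta$, we have proved the following.

\result{1}{There is one temperature-independent pair coupling $f^{(2)}$,
Eq.~(\ref{universal}), such that for every temperature and every admissible
$V$ there is an $f^{(1)}$ with
\begin{equation}
\Heff(X)=V(X)\qquad\mbox{for all $N$ and all $X$.}
\end{equation}
Any two states interact through a potential of finite range with finitely
many steps. If $V$ has range $R_0$, then for any $\eta,\kappa>0$ we can
choose $f^{(1)}$ so that also
${\rm Prob}(\xi(s_x)>r\mid X)\le\eta\e^{-\kappa r}$ for all $X$, $x$ and
$r\ge4R_0$.}

For example, a scalar variable can give no pair interaction at all, a purely
repulsive triplet interaction, and nothing at any higher order.

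\section{Couplings of finite range}

\subsection{Approximation with finitely many states}

If we stop at Eq.~(\ref{approx}) we need only finitely many states. We can
then also remove all temperature dependence from the Hamiltonian.

Let $V$ have range $R_0$ for $0<T_1\le T\le T_2$, and let $u$ depend
continuously on $T$ in the norm $\|\cdot\|$. Apply Weierstrass's theorem, for
functions with values in a normed space, in the variable
$\e^{-\beta\epsilon_0}$. It shows that $-\beta u$ is approximated uniformly
in $X$, $x$ and $T$ by a finite sum $\sum_jh_j\e^{-j\beta\epsilon_0}$. We may
take the $h_j$ to be step functions of range $R_0$. Replacing $h_j$ by
$h_j+\|h_j\|$ makes it non-negative, and changes $V$ only by $N$ times a
function of $T$.

We now use Eq.~(\ref{copies}) with $t=t_P\e^{-j\beta\epsilon_0}$ for each $j$
and each pattern with $t_P>0$, where $t_P$ is computed from $h_j$. These
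values of $t$ are bounded above and away from zero on the interval. One large
$M$, and then one large $\Lambda$, therefore serve for all $T$. Equation
(\ref{p}) becomes
\begin{equation}
p=(t_P/M)^{1/m}
\exp\left\{-\beta\left[j\epsilon_0/m+(m-1)\Lambda/2\right]\right\}.
\end{equation}
This is a fixed degeneracy multiplied by the Boltzmann factor of a fixed
energy. We represent each state by an interval of $s$ whose length is its
degeneracy.

\result{2}{For such a $V$ and any $\epsilon>0$ there is a
temperature-independent Hamiltonian (\ref{ham}), with finitely many states
and a coupling of range $4R_0$, and a function $\mu(T)$, such that
$|\Heff(X)-V(X)-N\mu(T)|\le\epsilon N$ for all $X$ and all $T_1\le T\le T_2$.}

The term $N\mu(T)$ merely shifts the chemical potential.

\subsection{The attraction in a square}

We now show that $\epsilon$ cannot in general be zero. Here $s$ may belong to
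any measure space, so it may be a vector or a tensor, provided that the
positions enter $f^{(2)}$ only through $r$. We assume that $W$ is finite and
nonzero for one particle and for two.

Let $\langle\cdot\rangle$ denote an average over independent states, each
drawn from the distribution of an isolated particle. Define the pair
potential of mean force $w_2$, and a kernel $K_r$ of mean $1$, by
\begin{equation}
\e^{-\beta w_2(r)}=\big\langle\e^{-\beta f^{(2)}(s,s',r)}\big\rangle,\qquad
K_r(s,s')=\e^{-\beta[f^{(2)}(s,s',r)-w_2(r)]}.
\end{equation}
Let $\Delta(X)$ be what remains of $\Heff$ when its one-body and pair terms
are subtracted. Then
\begin{equation}
\e^{-\beta\Delta(X)}=\Big\langle\prod_{i<j}K_{r_{ij}}(s_i,s_j)\Big\rangle .
\label{Delta}
\end{equation}
We say that the coupling has range $R$ if $K_r=1$ almost everywhere for each
$r>R$. This allows an additional pair potential, of any range, that does not
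depend on the states.

We use two measures of the dependence on the states,
\begin{align}
\zeta(r)&=\sup_{0\le g,g'\le1}
\big|\langle g(s)[K_r(s,s')-1]g'(s')\rangle\big|,\\
\tau(r)&=\langle K_r(s_1,s_2)K_r(s_2,s_3)K_r(s_3,s_4)K_r(s_4,s_1)\rangle .
\end{align}
We have $\zeta\le1$, and $\zeta(r)=0$ only if $K_r=1$ almost everywhere. The
two measures are related by
\begin{equation}
\tau\ge1,\qquad\zeta\le2(\tau-1)^{1/4}.
\label{cycle}
\end{equation}
This is the four-cycle criterion from the theory of quasirandom graphs
\cite{chung,lovasz}. We give a proof because $K_r$ may be unbounded.

We may assume that $\tau$ is finite. Drop the subscript $r$. Let $D(s)$ be
the average of $K(s,s')$ over $s'$, and let $v=\langle(D-1)^2\rangle$. Let
$K\circ K$ be the average of $K(s,s'')K(s'',s')$ over $s''$, and let
$\|\cdot\|_2$ denote the root mean square. The function $K\circ K$ has mean
$1+v$ and mean square $\tau$, so
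\begin{equation}
\tau=(1+v)^2+\|K\circ K-1-v\|_2^2 .
\end{equation}
Hence $\delta=\tau-1\ge0$, $v\le\delta/2$ and
$\|K\circ K-1-v\|_2\le\delta^{1/2}$. With $\tilde K=K-1$ we have
\[
\tilde K\circ\tilde K=(K\circ K-1-v)+v-[D(s)-1]-[D(s')-1].
\]
For $\delta\le1$ this gives
$\|\tilde K\circ\tilde K\|_2\le\delta^{1/2}+\delta/2+(2\delta)^{1/2}
\le3\delta^{1/2}$. Two applications of the Cauchy--Schwarz inequality give
\[
\langle g\tilde Kg'\rangle^2\le\langle g'(\tilde K\circ\tilde K)g'\rangle
\le\|\tilde K\circ\tilde K\|_2 .
\]
This proves Eq.~(\ref{cycle}) for $\delta\le1$. For $\delta>1$ it follows
from $\zeta\le1$.

Now let the coupling have finite range. If $\zeta(r)=0$ for every $r$, then
$\Delta=0$ by Eq.~(\ref{Delta}). Otherwise let $r_*$ be the supremum of the
separations at which $\zeta>0$, and choose such a separation $r$ with
$\sqrt2\,r>r_*$. Place four particles on a square of side $r$. The kernels on
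the diagonals equal $1$, so $\e^{-\beta\Delta}=\tau(r)$. By
Eq.~(\ref{cycle}) this exceeds $1$.

The argument can be made quantitative when the wells have bounded depth,
$K_r\le\e^B$. In Eq.~(\ref{Delta}) with $J$ factors, replacing one factor
$K_r(s_1,s_2)$ by $1$ changes the average by at most $\e^{(J-1)B}\zeta(r)$.
The reason is that, with the other states held fixed, the remaining factors
form a bounded non-negative function of $s_1$ times one of $s_2$.

Suppose that $\e^{-\beta\Delta}\le1+\epsilon$ for all squares, where
$0<\epsilon\le1$. Removing the two diagonals and using Eq.~(\ref{cycle})
gives
\begin{equation}
\zeta(r)\le2\left[\epsilon+2\e^{5B}\zeta(\sqrt2\,r)\right]^{1/4}.
\end{equation}
It follows by induction on $j$ that $\zeta(r)\le4\e^{2B}\epsilon^{4^{-j}}$
for $r>2^{-j/2}R$. The case $j=0$ is the definition of the range, and the
inductive step uses $2(9\e^{7B})^{1/4}\le4\e^{2B}$. When $2^{j/2}>R$ the
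bound covers every $r\ge1$. We can then remove the three factors of any
triangle in the same way.

\result{3}{If the coupling has finite range $R$, then either $\Heff$ is
exactly pairwise additive, or $\Delta<0$ for some square of four particles.
Suppose further that $K_r\le\e^B$, and that
$\e^{-\beta\Delta}\le1+\epsilon$ for all squares, with $0<\epsilon\le1$. Then
every triplet satisfies
\begin{equation}
\big|\e^{-\beta\Delta}-1\big|\le12\,\e^{4B}\epsilon^{\theta},
\label{tri}
\end{equation}
where $\theta=4^{-j}$ and $j$ is the least non-negative integer with
$2^{j/2}>R$.}

Thus no coupling of finite range can give exactly a pair potential plus a
nonzero, purely repulsive triplet potential. The exponential tail in Result 1
cannot be replaced by a cut-off. Moreover, by Eq.~(\ref{tri}), approximating
such a potential to accuracy $\epsilon$ at a fixed range needs wells whose
depth is at least of order $kT\ln(1/\epsilon)$. Deep wells are therefore
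necessary in Result 2.

\section{Results for the phase behaviour}

By Result 1, the configurational integral and the distribution of positions
of our particles equal those of the potential $V$, in every container. This
holds at all temperatures with the same $f^{(2)}$. Every phase transition and
every positional correlation function of hard spheres with an admissible
potential is therefore reproduced exactly.

We next ask what the interactions within small clusters imply about the bulk.
Let $V_1$ and $V_2$ be potentials of finite range, with functions $u_1$ and
$u_2$ in Eq.~(\ref{V}). Fix an integer $n_0$, and an integer $\ell$ larger
than both ranges. Join particles that are within $\ell$ of each other, and
call the connected sets clusters. Let $\chi(X,x)$ be $1$ if the cluster of
$x$ has at most $n_0$ particles, and $0$ otherwise. A larger cluster contains
a connected set of $n_0+1$ particles that includes $x$, so $\chi$ is a step
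function of range $n_0\ell$. Hence
\begin{equation}
u=\chi u_1+(1-\chi)u_2
\end{equation}
defines an admissible $V$ of finite range, to which Result 1 applies.

For $N\le n_0$ we have $V=V_1$. In general, $V$ differs from $V_2$ by at most
$n_0(\|u_1\|+\|u_2\|)$ per cluster. Choose one particle from each cluster.
The balls of radius $\ell/2$ around these particles are disjoint. So a cube of
side $L\ge\ell$ holds at most $(4L/\ell)^d/\omega_d$ clusters, where
$\omega_d$ is the volume of the unit ball. The free energies per unit volume,
$a_V$ and $a_{V_2}$, then satisfy
\begin{equation}
|a_V-a_{V_2}|\le\frac{4^dn_0(\|u_1\|+\|u_2\|)}{\omega_d\,\ell^{\,d}}
\label{few}
\end{equation}
at every temperature and density. The right-hand side tends to zero as $\ell$
grows. In the Appendix we show that $a_{V_2}$ can itself be made to
approximate any convex function.

\result{4}{Fix $T$, an integer $n_0$, a potential $V_1$ of finite range, and
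a density $\rho_1$ below close packing. Let $A(\rho)$ be any continuous convex
function on $[0,\rho_1]$ with $A(0)=0$, and let $\epsilon>0$. There is an
$f^{(1)}$ such that $\Heff=V_1$ for all configurations of at most $n_0$
particles, while in the thermodynamic limit the free energy per unit volume
is within $\epsilon$ of $A$ throughout $[0,\rho_1]$.}

Continuity, convexity and $A(0)=0$ are required of the free energy of any such
fluid. So the interactions of $n_0$ or fewer particles impose no further
restriction on an isotherm, at any nonzero accuracy.

\subsection{A two-state example}

The link between pair repulsion and a narrow liquid range can be broken even
with Sear's linear coupling, $f^{(2)}=\phi_0(r)+\phi_1(r)(s+s')$. Let $s$ be
$0$ or $1$, with one-particle weights $\e^{-\beta G}$ and $1-\e^{-\beta G}$.
For $r\le\ell$ take $\phi_0=-J<0$ and $\phi_1=+\infty$, with
$0\cdot\infty=0$. Let both vanish for $r>\ell$. A particle that has a
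neighbour within $\ell$ must be in state $0$, so
\begin{equation}
\Heff=-J\times(\mbox{number of pairs within }\ell)
+G\times(\mbox{number of particles with a neighbour}).
\end{equation}
Choose $G=3J/4$. Two particles within range then have energy $J/2>0$, while
three have energy $-3J/4<0$. Pairs repel and triplets attract.

Now put $J=J_0\ell^{-d}$ and take the long-range limit used in
Ref.~\cite{sear}. The second term in $\Heff$ is at most $G$ per particle, and
$G\to0$. The first term is an attractive Kac potential. For such a potential,
Lebowitz and Penrose \cite{lp} proved that the free energy tends to the convex
envelope of $a_{hs}(\rho)-J_0\omega_d\rho^2/2$, where $a_{hs}$ is the free
energy of hard spheres. This is exactly the van der Waals fluid that serves in
Ref.~\cite{sear} as the example of a wide liquid range.

\section{Conclusion}

One scalar variable per particle, coupled in pairs through distances alone,
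can generate every admissible many-body potential exactly. On this class, no
other choice of internal variable can do more. The pair and triplet potential
of Ref.~\cite{sear} and its narrow liquid range are properties of the
Gaussian, linearly coupled model, and are not forced by the scalar nature of
the variable. The idea that fluctuations attract does survive, in the form of
Result 3. At finite range, any departure from pairwise additivity must be
attractive in at least one square.

Unlike the simulations of spin models in Refs.~\cite{cuevas,kohler}, ours adds
no particles and is exact for continuous positions. Unlike them, it comes with
no claim of efficiency. The coupling (\ref{universal}) is built for the proof
and does not describe a particular colloid, and the number of states in Result
2 is very large. Result 4 controls the free energy only to within $\epsilon$,
so it does not say whether a given transition stays sharp. We do not know how
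much of Result 1 survives if $f^{(2)}$ is restricted to be quadratic in the
internal variables.

\section*{Appendix}

We construct a $V_2$ of finite range whose free energy is close to $A$. The
method is the coarse graining of Lebowitz and Penrose \cite{lp}, applied to an
energy of the type used by Lebowitz, Mazel and Presutti \cite{lmp}.

We use the following standard facts about hard spheres
\cite[Chapter 3]{ruelle}. Their free energy per unit volume in large cubes
converges to a continuous convex function $a_{hs}(\rho)$ with $a_{hs}(0)=0$,
uniformly on compact intervals below close packing. Their grand canonical
pressure converges to $p_{hs}(\mu)=\sup_\rho[\mu\rho-a_{hs}(\rho)]$.

Fix $\delta>0$. At the cost of an error $\delta$, take $A$ to be piecewise
linear, and continue it linearly beyond $\rho_1$. Choose finitely many values
of $\mu$ such that $\tilde a(\rho)=\max_\mu[\mu\rho-p_{hs}(\mu)]$ lies between
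$a_{hs}-\delta$ and $a_{hs}$ on $[0,\rho_1]$. The function
$E=A-\tilde a+\tilde a(0)$ is Lipschitz and vanishes at $0$. Let $n(y)$ be the
number of particles within an integer distance $l$ of the point $y$, and put
\begin{equation}
V_2(X)=\int\dd y\,E\big(n(y)/\omega_dl^d\big).
\end{equation}
Sharing the integrand equally among the $n(y)$ particles gives a function
$u_2$ that depends continuously on the separations of the particles within
$2l$. So $V_2$ is admissible, with range $2l$.

Divide a large cube $\Omega$ into equal cells with side between $b$ and $2b$.
We choose $b$ large, then $l$ large, and finally let $\Omega$ grow at density
$\rho\le\rho_1$. Let $\hat\rho(y)$ be the density of the cell containing $y$,
taken to be zero outside $\Omega$. Let $\bar\rho(y)$ be the average of
$\hat\rho$ over the ball of radius $l$ about $y$. Both $n$ and $\bar\rho$
vanish outside the cube $\Omega'$ obtained by moving each face of $\Omega$
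outwards by $l$. Only the cells that meet the surface of the ball contribute
to $n/\omega_dl^d-\bar\rho$, and the hard cores make this difference $O(b/l)$.
Thus, for large $l$,
\begin{equation}
\Big|V_2-\int E(\bar\rho)\Big|\le\delta|\Omega'| .
\label{cg}
\end{equation}

For a lower bound on the free energy, drop the hard cores between different
cells. The canonical partition function of a cell with $j$ particles is at
most $\e^{-\beta\mu j}$ times its grand partition function, for each $\mu$. For
large $b$, the free energy per unit volume of the cell is therefore at least
$\tilde a(\hat\rho)-\delta$. Applying Jensen's inequality twice, a given set
of cell occupation numbers has free energy at least
\begin{align*}
\int[\tilde a(\hat\rho)-\tilde a(0)]+\int E(\bar\rho)-3\delta|\Omega'|
&\ge\int A(\bar\rho)-3\delta|\Omega'|\\
&\ge|\Omega'|\left[A(N/|\Omega'|)-3\delta\right].
\end{align*}
There are at most $({\rm const}\times b^d)^{|\Omega|/b^d}$ sets of occupation
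numbers, which is less than $\e^{\beta\delta|\Omega|}$ for large $b$. Hence
$\liminf a_{V_2}\ge A(\rho)-4\delta$.

For an upper bound, keep just one set of occupation numbers, in which any two
differ by at most $1$. Keep every particle at least $1/2$ from the walls of its
cell, so that the hard cores between cells play no part. For large $b$, the
hard-sphere free energy per unit volume is then at most $a_{hs}(\rho)+\delta$.
Except within $l$ of the boundary, $\bar\rho$ is within $b^{-d}$ of
$N/|\Omega|$. By Eq.~(\ref{cg}), $V_2/|\Omega|$ is therefore at most
$E(\rho)+2\delta$ in the limit. Hence
\[
\limsup a_{V_2}\le a_{hs}(\rho)+E(\rho)+3\delta\le A(\rho)+4\delta .
\]
Since $\delta$ is arbitrary, these bounds and Eq.~(\ref{few}) prove Result 4.

\end{document}
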